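# Kinetic limit of the virial expansion for critical almost diagonal random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian Hermitian matrices with diagonal entries of order one and off-diagonal entries of size $b/|i-j|$, in the crossover between the orthogonal and unitary classes. In this crossover the virial expansion of Yevtushenko and Kravtsov is known only near the unitary class, and it fails because of a term of order $b^2\ln N$. We treat the whole crossover rigorously, without expanding, in the limit $b\to0$ with $b\ln N$ fixed. The distribution of the phase rigidity of eigenvectors converges to the solution of an explicit Boltzmann equation. This solution determines the two-level correlation function and the plateau of the spectral form factor. The divergent logarithm is replaced by a bounded function of $b\ln N$. For any breaking of time-reversal symmetry this function tends to the unitary value, with an exponent that we compute.

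## I. Introduction

Power-law banded random matrices with hopping of size $b/|i-j|$ are a standard model of the Anderson transition [1]. For small $b$ their eigenvectors are sparse and multifractal, and their levels are almost uncorrelated. This regime is usually described by Levitov's heuristic renormalization group for resonant pairs [2,3].

Yevtushenko and Kravtsov [4] introduced a systematic alternative, an expansion of the form factor in the number of interacting levels. They found the two-level and three-level terms for the orthogonal ensemble (GOE), for the unitary ensemble (GUE), and to second order in a parameter $\eta$ measuring the distance from the GUE. In the critical ensemble the three-level term is finite in the pure classes. In the crossover it contains a contribution proportional to $-\eta^2b^2\ln N$, so the expansion breaks down when $b\ln N\sim1$.

Later work evaluated the three-level coefficient in the unitary class [5] and gave supersymmetric versions of the expansion for the pure classes [6]. To our knowledge the divergence in the crossover has not been resolved. A crossover between critical orthogonal and critical unitary statistics has been observed numerically in the three-dimensional Anderson model [7]. The rigorous results we know for related ensembles concern large bandwidths [8] or non-critical hierarchical models [9].

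Our aim is to determine what replaces the divergent series. For every $0\le\eta\le1$ we prove that the plateau of the form factor, in the sense of Eq. (7) below, is

$$\chi=1-4\pi\rho b\;c(\rho b\ln N)+o(b).$$

Here $\rho$ is the density of states per site, and the bounded function $c$ is given by a kinetic equation. We also obtain the full two-level correlation function on the scale of level repulsion.

The mechanism is as follows. The matrix element between two distant states is Gaussian, but its crossover parameter is $\eta rr'$, where $r$ and $r'$ are the phase rigidities of the states. Resonances add components with new phases to an eigenvector, so the rigidities decrease on average as the length scale grows. The phase rigidity is familiar from chaotic systems [10], and the idea of a Boltzmann equation for resonances is Levitov's [2]. What is new here is the equation for the crossover, its consequences, and the proof that it describes the matrix.

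The proof has two main obstacles. The vectors on which resolvents act depend on the matrix itself, and cutting the chain severs strong bonds. Section III deals with both. Section IV treats two distant levels, Section V derives the kinetic equation, and Section VI compares the result with the virial series.

## II. Basic definitions

Let $H=\varepsilon+V$ be a Hermitian matrix indexed by $\mathbb Z$. The diagonal entries $\varepsilon_i$ are standard Gaussians, with density $\rho(\lambda)$. The entries $V_{ij}$, $i<j$, are centered complex Gaussians, and $V_{ii}=0$. All these variables are independent, and

$$\mathbb E|V_{ij}|^2=b^2\mathcal F(|i-j|),\qquad \mathbb EV_{ij}^2=\eta\, b^2\mathcal F(|i-j|),\qquad \lim_{d\to\infty}d^2\mathcal F(d)=1. \tag{1}$$

Thus $\eta=1$ is the GOE and $\eta=0$ is the GUE. We write $H_\Lambda$ for the restriction to a set $\Lambda$. The $N\times N$ matrix is $H_{\{1,\dots,N\}}$, with eigenvalues $E_n$ and eigenvectors $\Psi_n$. We fix an energy $E$ and put $\rho=\rho(E)$. The product $\rho b$ does not change when $H$ is rescaled, so other diagonal variances are covered too.

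The phase rigidity of a vector is

$$r(\psi)=\Big|\sum_i\psi_i^2\Big|\Big/\sum_i|\psi_i|^2\in[0,1].$$

Let $\xi_\kappa$ be a centered complex Gaussian with $\mathbb E|\xi_\kappa|^2=1$ and $\mathbb E\xi_\kappa^2=\kappa\in[0,1]$. Its mean modulus is

$$m(\kappa)=\frac{\sqrt\pi}{2}\int_0^{2\pi}\frac{d\alpha}{2\pi}\sqrt{1+\kappa\cos\alpha}. \tag{2}$$

For a probability measure $\mu$ on $[0,1]$ and a Lipschitz function $\Phi$, define

$$Q[\mu](\Phi)=4\iint\mu(dr)\mu(dr')\;\mathbb E\Big\{|\xi|\int_0^{\pi/2}\frac{\Phi(r_\theta)-\Phi(r)}{\sin^2\theta}\,d\theta\Big\}, \tag{3}$$

where $\xi=\xi_{\eta rr'}$ and $r_\theta=|r\cos^2\theta+r'e^{2i\arg\xi}\sin^2\theta|$. The integrand is bounded because $|r_\theta-r|\le2\sin^2\theta$. The kinetic equation is

$$\frac{d}{ds}\mu_s(\Phi)=Q[\mu_s](\Phi),\qquad\mu_0=\delta_1. \tag{4}$$

For $\eta<1$ it has exactly one solution (Section V and Appendix C). For $\eta=1$ we take the stationary solution $\mu_s=\delta_1$. Put

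$$\Xi_s=|\xi_{\eta rr'}|,\qquad c(s)=\mathbb E\,\Xi_s,$$

where $r,r'$ are independent with law $\mu_s$. The integrated two-level correlation function is

$$I_N(E,\omega)=\mathbb E\sum_n\delta(E-E_n)\,\#\{k:0<E_k-E_n\le\omega\}.$$

Densities at a fixed energy are understood through Eq. (8).

**Theorem.** *Fix $\eta\in[0,1]$, $E\in\mathbb R$ and $s\ge0$. Let $b\to0$ and $N\ge1/b$, with $\rho b\ln N\to s$. For continuous $\Phi$ and $v>0$,*

$$\frac1N\,\mathbb E\sum_n\delta(E-E_n)\,\Phi(r(\Psi_n))\to\rho\,\mu_s(\Phi), \tag{5}$$

$$\frac{I_N(E,bv/N)}{\rho^2bN}\to\mathcal I_s(v)=\int_0^1\!\!\int_0^1dX\,dY\;\mathbb E\sqrt{\Big(v^2-\frac{4\,\Xi_s^2}{(X-Y)^2}\Big)_+}. \tag{6}$$

*If $\bar n$ and $\Sigma_2$ are the mean and variance of the number of levels in $[E,E+Lb/N]$, then*

$$\lim_{L\to\infty}\lim_{b\to0}\frac{1-\Sigma_2/\bar n}{\rho b}=4\pi c(s). \tag{7}$$

*The function $c$ is constant for $\eta=0$ and $\eta=1$. For $0<\eta<1$ we have $c(0)=m(\eta)$, $c'(0)>0$, and*

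$$\frac{\sqrt\pi}2-c(s)\asymp e^{-2\pi^{3/2}s}\qquad(s\to\infty).$$

Throughout the proof, sets have diameter at most $e^{S/b}$ and $|E|\le E_0$, with $S$ and $E_0$ fixed. The constants in $\lesssim$ and $O(\cdot)$ depend only on $S$, $E_0$, $\eta$ and $\mathcal F$. The symbols $O_P$ and $o_P$ denote boundedness and convergence in probability as $b\to0$. They are uniform in the sites, sizes and energies considered, but may depend on auxiliary constants held fixed in that limit. We write $(u,v)$ for the scalar product, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $[a]=\min(1,a)$.

## III. The method

### A. Pinned solutions

Let $h=\varepsilon+J$ on a finite set $\Lambda$, where $J$ is Hermitian and independent of $\varepsilon$. Let $v$ be the off-diagonal part of the column $x$. The *pinned solution*

$$\psi_x(\lambda)=e_x-(h_{\Lambda\setminus x}-\lambda)^{-1}v$$

equals one at $x$ and solves $(h-\lambda)\psi=0$ at all other sites. It does not depend on $\varepsilon_x$. It is an eigenvector exactly when $\varepsilon_x$ equals

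$$\varepsilon_x^*(\lambda)=\lambda-J_{xx}+(v,(h_{\Lambda\setminus x}-\lambda)^{-1}v).$$

Since $d\varepsilon^*_x/d\lambda=\|\psi_x\|^2$, a change of variable gives

$$\mathbb E\sum_n|a_n(x)|^2f(\lambda_n,a_n,h)=\int d\lambda\;\mathbb E\big\{\rho(\varepsilon_x^*)\,f(\lambda,\hat\psi_x,h^*)\big\}. \tag{8}$$

Here $(\lambda_n,a_n)$ are the normalized eigenpairs, $\hat\psi_x=\psi_x/\|\psi_x\|$, and $h^*$ is $h$ with $\varepsilon_x$ replaced by $\varepsilon_x^*$. The function $f$ must not depend on the overall phase of its vector argument.

Let $\mathcal N_I$ be the number of eigenvalues in an interval $I$. Equation (8) implies the Wegner and Minami bounds [11],

$$\mathbb E\,(e_x,1_I(h)e_x)\le|I|,\qquad \mathbb E\,\mathcal N_I(\mathcal N_I-1)\le(|\Lambda||I|)^2. \tag{9}$$

For the second bound, interlacing shows that $\mathcal N_I-1$ is at most the corresponding count for $h_{\Lambda\setminus x}$.

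### B. Resolvent bounds in an arbitrary direction

The following lemma is proved in Appendix A. Its constants do not depend on the dimension.

**Lemma 1.** *Let $J$ be deterministic and Hermitian, with $\|J\|\le1/24$. Put $G=(\varepsilon+J-\lambda)^{-1}$ with $\lambda$ real. For every deterministic vector $w$ and matrix $X$,*

$$\mathbb E\,(w,1_I(\varepsilon+J)w)\lesssim|I|\,\|w\|^2, \tag{10}$$

$$\mathbb P(\|XGX^\dagger\|>u)\lesssim\frac{\|X\|_2^2}u,\qquad \mathbb P(\|XGw\|>u)\lesssim\frac{\|X\|_2\|w\|}u. \tag{11}$$

We apply it conditionally on $V$. The bound for matrix Gaussian series [12] states that

$$\mathbb P(\|V_\Lambda\|>u)\le2|\Lambda|e^{-u^2/2\sigma^2},\qquad\sigma^2=\|\mathbb EV_\Lambda^2\|\lesssim b^2.$$

Since $\ln|\Lambda|\lesssim1/b$, it follows that $\|V_\Lambda\|=o_P(1)$. Moreover, $\|V_\Lambda\|\le1/48$ except with a probability smaller than any power of $b$. For $h=H_\Lambda$, Eq. (11) now gives

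$$\mathbb P(|\varepsilon_x^*-\lambda|>u)\lesssim b^2/u\quad(u\le1),\qquad \mathbb E|\rho(\varepsilon_x^*)-\rho(\lambda)|\lesssim b^2\ln(1/b). \tag{12}$$

### C. Cutting out a block

Let $A\subset\Lambda$ be a union of at most two intervals, and put $B=\Lambda\setminus A$. Define a diagonal matrix $D$ on $A$ and a *boundary weight* by

$$D_i=1/\operatorname{dist}(i,\mathbb Z\setminus A),\qquad W_A(\varphi)=\sum_iD_i|\varphi_i|^2.$$

Then $\operatorname{Tr}D\lesssim1/b$ and $\sum_{j\notin A}\mathbb E|V_{ij}|^2\lesssim b^2D_i$.

Pin one or two sites of $A$, and call the remaining set $A'$. Let $\varphi$ be a function of $H_A$ that solves $(H_A-\lambda)\varphi=0$ on $A'$. Let $\varphi+\zeta$ be the solution in $\Lambda$ with the same values at the pinned sites. With $G'=(H_{A'}-\lambda)^{-1}$, block elimination gives

$$\zeta_B=-(H_B-\Pi-\lambda)^{-1}w,\qquad\zeta_A=-G'V_{A'B}\,\zeta_B, \tag{13}$$

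where $w=V_{BA}\varphi$ and $\Pi=V_{BA'}G'V_{A'B}$. The matrix $V_{BA}$ is independent of $H_A$. With $Y=\|G'D^{1/2}\|_2$ we therefore have

$$\mathbb E\big(\|w\|^2\,\big|\,H_A\big)\lesssim b^2W_A(\varphi),\qquad \mathbb E\big(\|G'V_{A'B}\|_2^2\,\big|\,H_A\big)\lesssim b^2Y^2. \tag{14}$$

Let $\mathcal G$ be the event that $\|V_\Lambda\|\le1/48$ and $\|\Pi\|\le1/48$. Since $\mathbb E\|V_{BA}\|_2^2\lesssim b^2\operatorname{Tr}D$, Eq. (11) gives

$$\mathbb P(\mathcal G^c)\lesssim b. \tag{15}$$

None of $w$, $\Pi$ and $\mathcal G$ depends on $\varepsilon_B$. On $\mathcal G$ we may thus apply Lemma 1 to $H_B-\Pi$. For any matrix $X$ depending only on $V$ and $\varepsilon_A$,

$$\mathbb P\big(\|X\zeta_B\|>u\,\big|\,V,\varepsilon_A\big)\lesssim\|X\|_2\|w\|/u\qquad\text{on }\mathcal G. \tag{16}$$

### D. Choice of the block

We need blocks whose pinned solutions have little weight near the cut. They are constructed in Appendix B.

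**Lemma 2.** *For each integer $\ell\ge10$ there is a deterministic interval $A_\ell$, with $[-\ell,\ell]\subset A_\ell\subset[-2\ell,2\ell]$, such that the following holds. Let $\varphi=\hat\psi_0(E)$ be the pinned solution in $A=A_\ell$. Then for every $\Lambda\supset A$,*

$$\mathbb E\big[\|\zeta_A\|\big]\lesssim b,\qquad \mathbb P\big(\ell W_A(\varphi)>u^2\big)\lesssim b+b^{1/2}/u\quad(u\ge3). \tag{17}$$

Equations (14)–(17) give $\|\zeta_B\|=O_P(b\sqrt{|\Lambda|/\ell})$. Hence

$$\|\zeta\|=o_P(1)\qquad\text{if }|\Lambda|\lesssim b^{-1/2}\ell. \tag{18}$$

Let $\pi_\ell$ be the law of $r(\varphi)$. By (18), the laws at two scales whose ratio is at most $b^{-1/2}$ differ by $o(1)$ in the Wasserstein distance $\mathsf W_1$.

Now sum (8) over $x\in\{1,\dots,N\}$. Use (12), and apply (18) with $\ell=\lceil b^{1/2}N\rceil$ at all sites farther than $2\ell$ from the ends. This gives

$$\frac1N\,\mathbb E\sum_n\delta(E-E_n)\Phi(r(\Psi_n))=\rho\,\pi_N(\Phi)+o(1). \tag{19}$$

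## IV. The case of two distant levels

### A. The effective coupling

Fix $\delta>0$. Let $\Lambda$ be an interval of $n\ge1/b$ sites. Let $x$ and $y$ be at distance at least $\delta n$ from each other and from its ends. Put $k=\lceil b^{1/2}n\rceil$.

Let $\varphi_x,\varphi_y$ be the normalized pinned solutions at energy $E$ in the blocks $x+A_k$ and $y+A_k$. Their rigidities $r,r'$ are independent, with law $\pi_k$. Given the two blocks, $t=(\varphi_y,V\varphi_x)$ is Gaussian. By (1), its variance is $(1+o(1))b^2/(x-y)^2$, and

$$\mathbb E\,t^2=\frac{b^2}{(x-y)^2}\Big(\eta\sum_i\varphi_x(i)^2\;\overline{\sum_j\varphi_y(j)^2}+o(1)\Big). \tag{20}$$

Let $u_x$ solve $(H_\Lambda-E)u=0$ outside $\{x,y\}$ and agree with $\varphi_x$ at these two sites. Define $u_y$ in the same way.

**Lemma 3.** *We have*

$$\|u_x-\varphi_x\|+\|u_y-\varphi_y\|=o_P(1),\qquad (u_y,(H_\Lambda-E)u_x)=t+o_P(b/n). \tag{21}$$

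*Proof.* We first solve the problem in the union $U$ of the two blocks. Let $\tilde V$ contain the bonds between them. Let $G_0$ be the resolvent of the uncoupled blocks with $x,y$ removed. Put $\Gamma=|G_0|^{1/2}$, extended by zero at $x$ and $y$.

By (9), with probability $1-O(\epsilon)$ no level of these blocks lies within $\epsilon/k$ of $E$. Integrating the Wegner bound over the other energies gives

$$\|\Gamma\|^2=O_P(k),\qquad\|\Gamma\|_2^2=O_P(k/b),\qquad\|D^{1/2}\Gamma\|_2^2=O_P(b^{-2}).$$

The entries of $\tilde V$ are independent of the blocks and have size $b/n$. Their second moments give

$$\|\Gamma\tilde V\Gamma\|_2=O_P(b^{1/2}),\qquad\|\Gamma\tilde V\varphi_j\|=O_P(\sqrt{bk}/n),\quad j=x,y.$$

The coupled resolvent is $G'=\Gamma(\operatorname{sgn}G_0+\Gamma\tilde V\Gamma)^{-1}\Gamma$, and its middle factor has norm $O_P(1)$. The solutions in $U$ are $\varphi_j+\gamma_j$, with $\gamma_j=-G'\tilde V\varphi_j$. Consequently

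$$\|\gamma_j\|=O_P(b),\qquad W_U(\gamma_j)=O_P(1/k),\qquad Y=O_P(\sqrt k/b).$$

Their coupling is

$$t-(\tilde V\varphi_y,G'\tilde V\varphi_x)=t+O_P(b^{3/2}/n).$$

Next apply Section III C with $A=U$ to both vectors $\varphi_j+\gamma_j$. By (14) and (17), $\|w_j\|=O_P(b/\sqrt k)$. By (14)–(16),

$$\|\zeta_{j,B}\|=O_P(b^{3/4}),\qquad\|\zeta_{j,A}\|=O_P(b).$$

Passing from $U$ to $\Lambda$ changes the coupling by exactly $(w_y,\zeta_{x,B})$. Equation (16) with $X=w_y^\dagger$ bounds this change by $O_P(b^2/k)=O_P(b^{3/2}/n)$. ∎

### B. The two-level correlation function

Take $\Lambda=\{1,\dots,N\}$ and $\omega=bv/N$. By (8),

$$I_N(E,\omega)=\sum_x\mathbb E\{\rho(\varepsilon_x^*)\,\mathcal N_x^*\},$$

where $\mathcal N_x^*$ counts the levels of $H^*$ in $(E,E+\omega]$. Let $\mathcal N'_x$ be the same count for $H_{\Lambda\setminus x}$. Interlacing gives $\mathcal N_x^*\le\mathcal N_x'$.

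By (9) and (12), we may replace $\rho(\varepsilon_x^*)$ by $\rho$, and $\mathcal N_x^*$ by $\mathcal N_x'\,1(\mathcal N_x^*\ge1)$. The error is $o(b)$ for each $x$. A second use of (8), now for $H_{\Lambda\setminus x}$, gives

$$I_N=\rho^2\sum_{x\ne y}\int_0^\omega d\nu\;\mathbb P(\mathcal N_x^*\ge1)+o(bN). \tag{22}$$

In this probability, $\varepsilon_y$ is first tuned so that $H_{\Lambda\setminus x}$ has the level $E+\nu$. Then $\varepsilon_x$ is tuned so that $H$ has the level $E$. The integrand is bounded. We may therefore keep only the pairs allowed in Lemma 3 and $\nu\ge\delta b/N$, and let $\delta\to0$ at the end.

Let $u_j(\lambda)$ be the solutions at energy $\lambda$ with the same pinned values as $u_j$. They do not depend on $\varepsilon_x,\varepsilon_y$. Define the $2\times2$ matrix

$$\mathsf h_{jl}(\lambda)=(u_j(\lambda),(H-\lambda)u_l(\lambda)).$$

By (9), the resolvent of $H_{\Lambda\setminus\{x,y\}}$ is $O_P(N)$ throughout $[E,E+\omega]$. Hence $u_j(\lambda)=u_j+o_P(1)$, and the levels in this window are the zeros of $\det\mathsf h$. The derivative of $\mathsf h$ is minus the Gram matrix of the $u_j(\lambda)$. By (21),

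$$\mathsf h(\lambda)=\mathsf h(E)-(\lambda-E)(\mathbb 1+o_P(1)).$$

The two tunings read $\mathsf h_{yy}(E+\nu)=0$ and $\det\mathsf h(E)=0$. The nonzero eigenvalue of $\mathsf h(E)$ is therefore $\nu+|t|^2/\nu+o_P(b/N)$. Up to the same error, $\mathcal N_x^*\ge1$ means $\nu+|t|^2/\nu\le\omega$.

The set of such $\nu$ has length $\sqrt{(\omega^2-4|t|^2)_+}$, which is continuous in $\omega$. Equations (20) and (22) now give (6), up to $o(1)$, with $\pi_N$ in place of $\mu_s$. To finish the proof of (5) and (6), it remains to show that $\pi_N\to\mu_s$.

## V. The case of crossover: flow of the phase rigidity

A cut costs an error $O(b)$, which is as large as the resonance probability in one octave of distances. We therefore cut only once for each large factor $M$ in scale. The resonances then contribute $b\ln M$, while the error remains $O(b)$.

### A. One step

**Lemma 4.** *Fix an integer $M\ge4$. Uniformly in $\ell\ge1/b$ and in $1$-Lipschitz $\Phi$,*

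$$\pi_{M\ell}(\Phi)-\pi_\ell(\Phi)=\rho b\ln M\;Q[\pi_\ell](\Phi)+O(b)+o(b). \tag{23}$$

*The constant in $O(b)$ is independent of $M$. The term $o(b)$ may depend on $M$.*

*Proof.* Take $A=A_\ell$, $\Lambda=A_{M\ell}$ and $n=|\Lambda|\asymp M\ell$. We reduce the change of $\Phi$ to the contribution of a single resonant level.

*Removing the boundary effects.* We have $|r(u)-r(u')|\lesssim\|u-u'\|/\|u\|$. By (17), dropping $\zeta_A$ costs $O(b)$. It remains to average $f(\zeta_B)$, where

$$f(z)=\Phi(r(\varphi+z))-\Phi(r(\varphi)).$$

For $z,z'$ supported in $B$, the supports of $\varphi$ and $z$ are disjoint, so

$$|f(z)|\lesssim[\|z\|]^2,\qquad|f(z+z')-f(z)|\lesssim[\|z'\|]\,\big([\|z\|]+[\|z'\|]\big). \tag{24}$$

Equations (14) and (16) give

$$\mathbb E\big([\|\zeta_B\|]^2\,1_{\mathcal G}\,\big|\,H_A\big)\lesssim\Big[b\sqrt{M\ell W_A(\varphi)}\Big]. \tag{25}$$

Let $\mathcal T=\{\ell W_A(\varphi)\le9\}$. Integrating (25) against the tail (17) bounds the contribution of $\mathcal G\cap\mathcal T^c$ by $O(b+\sqrt M\,b^{3/2}\ln(1/b))$. By (15) we may thus restrict the average to $\mathcal G\cap\mathcal T$. This event does not depend on $\varepsilon_B$, and its probability tends to one.

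*Removing the non-resonant levels.* Let $(E+\nu_a,a)$ be the eigenpairs of $h=H_B-\Pi$. Then

$$\zeta_B=\sum_az_a,\qquad z_a=-a\,(a,w)/\nu_a.$$

Split this sum into $z_{\rm near}+z_{\rm far}$ at $|\nu_a|=Lb/n$, with $L$ a large constant. On $\mathcal G\cap\mathcal T$, Eqs. (10), (14) and (25) give

$$\mathbb E\|z_{\rm far}\|^2\lesssim bM/L,\qquad\mathbb E[\|z_{\rm near}\|]^2\lesssim b\sqrt M.$$

By (24) and the Cauchy–Schwarz inequality, omitting $z_{\rm far}$ costs at most a constant times $b(M/L+M^{3/4}L^{-1/2})$. By (9), replacing $f(z_{\rm near})$ by the sum of $f(z_a)$ over the near levels costs $O(L^2b^2)$.

Now apply (8) to $h$, conditionally on $V$ and $\varepsilon_A$. The remaining average is

$$\sum_{y\in B}\int_{|\nu|<Lb/n}d\nu\;\mathbb E\Big\{1_{\mathcal G\cap\mathcal T}\;\rho(\varepsilon_y^*)\,f\Big(-\frac{\hat a_y(\nu)\,(\hat a_y(\nu),w)}{\nu}\Big)\Big\}, \tag{26}$$

where $\hat a_y(\nu)$ is the normalized pinned solution of $h$ at energy $E+\nu$.

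*The resonant level.* The integrand in (26) is bounded, and the total measure of the pairs $(y,\nu)$ is $O(Lb)$. Convergence in probability therefore suffices. At a cost $O(\delta Lb)$, we discard $|\nu|<\delta b/n$ and the sites within $\delta n$ of $\mathbb Z\setminus B$. For the other sites we use Lemma 3 with $x=0$.

At $\nu=0$ the pinned solution is proportional to $u_y|_B=\varphi_y+o_P(1)$. By (18), $\varphi=\varphi_0+o_P(1)$ and $\varphi(0)/\varphi_0(0)=1+o_P(1)$. Hence

$$(u_y,w)=(u_y,(H_\Lambda-E)\varphi)=\frac{\varphi(0)}{\varphi_0(0)}\,(u_y,(H_\Lambda-E)u_0)=t+o_P(b/n).$$

Changing the energy by $\nu$ adds $\nu g\,u_y|_B$ to the solution, where $g=(h_{B\setminus y}-E-\nu)^{-1}$. Equations (9) and (11) give $\|g\|=O_P(n)$ and $\|gw\|=O_P(b)$. The vector thus changes by $O_P(b)$, and its overlap with $w$ by $O_P(b^2/n)$. So the argument of $f$ equals $-\varphi_yt/\nu+o_P(1)$.

Since $\|V_\Lambda\|+\|\Pi\|=o_P(1)$, Eq. (11) also gives $\rho(\varepsilon_y^*)=\rho+o_P(1)$.

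Absorb the phases of $\sum\varphi_0(i)^2$ and $\sum\varphi_y(j)^2$ into $t$. By (20), $t$ may then be replaced by $b\xi/|y|$, with $\xi=\xi_{\eta rr'}$. Introduce the angle

$$\tan\theta=\frac{b|\xi|}{|y\nu|}.$$

The new rigidity is exactly $r_\theta$ of Eq. (3). The two signs of $\nu$ give the measure $2b|\xi|\,d\theta/(|y|\sin^2\theta)$. The angles excluded by $|\nu|<Lb/n$ contribute $O(bM\ln M/L)$. Finally,

$$\sum_{y\in B}\frac1{|y|}=2\ln M+O(1).$$

This yields (3) with the measure $\pi_k$. Since $\mathsf W_1(\pi_k,\pi_\ell)=o(1)$ and the kernel is continuous, $\pi_k$ may be replaced by $\pi_\ell$. Letting $b\to0$, then $\delta\to0$, then $L\to\infty$ proves (23). ∎

### B. Passage to the limit

For $\ell=\lceil1/b\rceil$, Eq. (11) gives $\|\psi_0-e_0\|=O_P(b\sqrt\ell)=o_P(1)$. Thus $\pi_\ell\to\delta_1$.

Consider $\pi_\ell$ with $\ell=\lceil b^{-1}e^{s/\rho b}\rceil$ as a function of $s$. By (18) and (23), these functions are Lipschitz in $\mathsf W_1$ up to an error $o(1)$. Every sequence $b\to0$ therefore has a subsequence along which they converge locally uniformly.

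Sum (23) over successive powers of $M$. Any limit then satisfies the integrated form of (4), with an error $O(1/\ln M)$. The limit does not depend on $M$, so it solves (4) exactly. For $\eta<1$ the solution is unique by Appendix C. For $\eta=1$ all pinned solutions are real, and $\pi_\ell=\delta_1$. In both cases $\pi_N\to\mu_s$, which proves (5) and (6).

### C. Number variance and form factor

The arguments above also apply to any sequence of energies converging to $E$. For the window in (7) they give, with (9) as a dominating bound,

$$\bar n=\rho bL\,(1+o(1)),\qquad \mathbb E\,\mathcal N(\mathcal N-1)=2\rho^2b^2\int_0^L\mathcal I_s(v)\,dv+o(b^2).$$

It follows that

$$\frac{1-\Sigma_2/\bar n}{\rho b}\to\frac2L\int_0^L\big(v-\mathcal I_s(v)\big)\,dv.$$

The elementary integral

$$\int_0^\infty\Big(v-\sqrt{(v^2-a^2/y^2)_+}\Big)dy=\frac{\pi a}2$$

shows that $v-\mathcal I_s(v)\to2\pi c(s)$ as $v\to\infty$. This proves (7).

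Let $\tau$ be the time in units of the inverse mean level spacing. The Fourier transform of the limiting correlation function (6) gives the form factor on the scale $\tau\sim1/b$:

$$K(\tau)\simeq1-2\pi\rho b\int_0^1\!\!\int_0^1dX\,dY\;\mathbb E\big\{g\,J_1(2g\rho b|\tau|)\big\},\qquad g=\frac{\Xi_s}{|X-Y|}.$$

Here $J_1$ is the Bessel function. The formula holds up to $o(b)$ after averaging in $\rho b\tau$ against a function with smooth, compactly supported Fourier transform. As $b\tau\to0$ the right-hand side tends to $1-4\pi\rho b\,c(s)$. This plateau is the quantity that the virial approach identifies with the level compressibility $\chi$.

## VI. Examples

### A. The pure classes

For $\eta=0$ we have $c(s)=\sqrt\pi/2$, and for $\eta=1$ we have $c(s)=\sqrt{2/\pi}$. The first virial coefficients of [4] therefore remain exact to leading order at sizes exponentially large in $1/b$. The unitary plateau is

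$$\chi_U=1-2\pi^{3/2}\rho b.$$

### B. The logarithmic term

Let $0<\eta<1$. At $s=0$ both rigidities equal one, so $c(0)=m(\eta)$. Equation (4) gives

$$c'(0)=8\,\mathbb E\Big\{|\xi_\eta|\int_0^{\pi/2}\frac{m\big(\eta\sqrt{1-\sin^22\theta\,\sin^2\!\arg\xi_\eta}\,\big)-m(\eta)}{\sin^2\theta}\,d\theta\Big\}. \tag{27}$$

This is positive because $m$ is strictly decreasing. A term $b^2\ln N$ is thus present throughout the crossover.

For small $\eta$, use $m(\kappa)=\frac{\sqrt\pi}2(1-\kappa^2/16+O(\kappa^4))$. Then $c'(0)=\pi^2\eta^2/16+O(\eta^3)$, and

$$\chi\simeq1-2\pi^{3/2}\rho b\Big(1-\frac{\eta^2}{16}\Big)-\frac{\pi^3}4\,\eta^2(\rho b)^2\ln N. \tag{28}$$

The following comparison with [4] is formal and is not used in the proof. In that paper's normalization, $\rho b=\mathcal B/\sqrt{2\pi}$. The first correction in (28) is $-\sqrt2\,\pi\mathcal B(1-\eta^2/16)$, which is the two-level result of [4] after unfolding.

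For the three-level series of [4], let $x\propto N|\tau|\mathcal B$ be its expansion variable. Put $a_j=x^2/2d_j^2$ for a triple of sites with mutual distances $d_j$. Write the reciprocal Gamma function in that series as an inverse Laplace transform. In the region $a_1\gg1$, $a_2\simeq a_3=a$, the $\eta^2$ correction from one triple then sums to

$$-\frac{2\pi^{3/2}}{\sqrt3}\,\frac{\eta^2\mathcal B^2}{x^2}\,\sqrt{a_1}\;a^2e^{-a}\Big(1-\frac a2\Big).$$

Summation over positions gives $-\pi^2\eta^2\mathcal B^2\ln x/(8\sqrt3)$. With the three-level unfolding factor $\sqrt3$ of [5], this becomes $-\pi^2\eta^2\mathcal B^2\ln x/8$. The coefficient is exactly that of the last term in (28).

### C. Approach to the unitary class

Let $0<\eta<1$ and $P(s)=\mu_s(r^2)$. Take $\Phi=r^2$ in (3) and symmetrize under $r\leftrightarrow r'$, $\theta\to\pi/2-\theta$. The $\theta$ integrand becomes constant, and

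$$P'=-\pi\iint\mu_s(dr)\mu_s(dr')\,\big\{m(\kappa)(r^2+r'^2)-2\tilde m(\kappa)\,rr'\big\}. \tag{29}$$

Here $\kappa=\eta rr'$ and

$$\tilde m(\kappa)=\mathbb E\,\frac{\operatorname{Re}\xi_\kappa^2}{|\xi_\kappa|}=\frac{\sqrt\pi}2\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\frac{\kappa+\cos\alpha}{\sqrt{1+\kappa\cos\alpha}}.$$

From (2),

$$\kappa m-\tilde m=\frac{\sqrt\pi}2(1-\kappa^2)\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\frac{-\cos\alpha}{\sqrt{1+\kappa\cos\alpha}}\ge0.$$

Since $m\ge\sqrt{2/\pi}$, Eq. (29) gives $P'\le-2\sqrt{2\pi}\,(1-\eta)P$. In particular $P$ is integrable.

Next, $\tilde m(\kappa)=O(\kappa)$ and $m(0)-m(\kappa)\asymp\kappa^2$. Equation (29) therefore reads

$$P'=-\pi^{3/2}P+O(P^2).$$

Hence $P(s)e^{\pi^{3/2}s}$ has a finite positive limit, and

$$\frac{\sqrt\pi}2-c(s)\asymp\eta^2P(s)^2\asymp e^{-2\pi^{3/2}s}.$$

This completes the proof of the Theorem. In terms of $N$, the mean square rigidity in the limiting equation decays as $N^{-(1-\chi_U)/2}$. The deviation from the unitary plateau decays as $N^{-(1-\chi_U)}$.

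## VII. Conclusions

The divergence found in [4] marks the beginning of a flow toward the unitary class. We have determined this flow for every value of the crossover parameter. The main results are the kinetic equation (4) and the limits (5)–(7). For any fixed breaking of time-reversal symmetry, the leading two-level statistics become unitary on a length scale with $\ln N\sim1/b$.

The theorem takes $b\to0$ first, with $b\ln N$ bounded, and controls energy differences of order $b/N$. It thus reaches the plateau from the side of long times. It does not cover $N\to\infty$ at fixed $b$, or windows containing many levels. We also do not prove that the higher Taylor coefficients of $c$ coincide, term by term, with the leading logarithms of the higher virial coefficients.

## Appendix A: The resolvent bounds

We combine the augmented-space representation of disorder averages [13] with a complex shift of the random variables, as used for the density of states in [14].

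We first show that for $\operatorname{Im}z>0$,

$$\|\mathbb E(\varepsilon+J-z)^{-1}\|\le12\qquad\text{if }\|J\|\le\tfrac1{12}\text{ and }\frac{J-J^\dagger}{2i}\le0. \tag{A1}$$

Work in $L^2(\rho(p)\,dp)$. Let $\Omega=1$ and $f=e^{1/2-ip}$. Let $R_0$ be multiplication by $(p-i-z)^{-1}$, so that $\|R_0\|\le1$. A contour shift gives

$$\mathbb E(\varepsilon_1-z)^{-k}=(f,R_0^k\Omega),\qquad k\ge0.$$

In particular $(f,\Omega)=1$ and $\|f-\Omega\|^2=e-1$.

The operator $T=1+\Omega(f-\Omega)^\dagger$ has inverse $1-\Omega(f-\Omega)^\dagger$. It satisfies $T\Omega=\Omega$ and $T^\dagger\Omega=f$. Thus $R=TR_0T^{-1}$ obeys

$$\|R\|\le(1+\sqrt{e-1})^2<6,\qquad\mathbb E(\varepsilon_1-z)^{-k}=(\Omega,R^k\Omega).$$

The same unit vector now appears on both sides. This is what makes the bound independent of the dimension.

On $\mathbb C^\Lambda\otimes L^2(\rho)^{\otimes\Lambda}$ put $\mathbf R=\sum_je_je_j^\dagger\otimes R_j$, where $R_j$ acts on the factor $j$. This operator is block diagonal, so $\|\mathbf R\|\le6$. For $\operatorname{Im}z>\|J\|$, average the Neumann series term by term:

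$$\mathbb E(\varepsilon+J-z)^{-1}=\Big(\Omega^{\otimes\Lambda},\sum_{k\ge0}(-\mathbf RJ)^k\,\mathbf R\;\Omega^{\otimes\Lambda}\Big).$$

The right-hand side converges for all $\operatorname{Im}z>0$ and has norm at most 12. Both sides are analytic there, which proves (A1). Stieltjes inversion gives (10).

For (11), let $u\ge24\|X\|_2^2$ and apply (A1) to $J-iX^\dagger X/u$. With $g=XGX^\dagger$,

$$\operatorname{Im}\,X(\varepsilon+J-iX^\dagger X/u-\lambda)^{-1}X^\dagger=\frac{ug^2}{u^2+g^2}.$$

By Fatou's lemma, the mean trace of this matrix is at most $12\|X\|_2^2$. The trace is at least $u/2$ when $\|g\|\ge u$. Thus

$$\mathbb P(\|g\|\ge u)\le24\|X\|_2^2/u,$$

and this bound is trivial for smaller $u$. The second bound in (11) follows by appending the row $w^\dagger/\|w\|$ to $X/\|X\|_2$.

## Appendix B: The boundary weight

We prove Lemma 2 by induction on the size. Call a set admissible if it is an interval with at most one site removed. For an admissible $\Lambda$ with $n$ sites, define

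$$T_\Lambda(t)=\sup_{|\lambda|\le E_0+5n^{-1/3}}\frac1n\sum_y\mathbb E\big\{\rho(\varepsilon_y^*)\,1\big(nW_\Lambda(\hat\psi_y)>t^2\big)\big\},\qquad q(\Lambda)=\int_0^\infty T_\Lambda(t)\,dt.$$

Using (8) twice gives

$$\sum_y\mathbb E\{\rho(\varepsilon_y^*)W_\Lambda(\hat\psi_y)\}=\sum_iD_i\,\mathbb E\rho(\varepsilon_i^*)\lesssim1/b. \tag{B1}$$

This holds at every $\lambda$, since both sides are continuous. Hence $T_\Lambda(t)\lesssim\min(1,1/bt^2)$.

Suppose that $q(\cdot)\le q$, with $q\ge1$, for all admissible sets with at most $n/2$ sites. Take $\ell\ge1$ with $3\ell+1\le n/2$, and $|\lambda|\le E_0+5n^{-1/3}$. Then $|\lambda|\le E_0+4(3\ell+1)^{-1/3}$, so the hypothesis covers all energies used below.

*Step 1: choice of the block.* Consider the intervals $A=[-\ell-j,2\ell-j]$ with $0\le j\le\ell$. In each of them put

$$z^2=|A|\,W_A(\hat\psi_0),\qquad\mathcal S=\{|\varepsilon_0^*-\lambda|\le1\}.$$

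By (12), $\mathbb P(\mathcal S^c)\lesssim b^2$. On $\mathcal S$ the weight $\rho(\varepsilon_0^*)$ is bounded below. Averaging over $j$ is the same as averaging the pinned site over the middle third of a fixed interval. By the hypothesis and (B1), some $j$ therefore satisfies

$$\mathbb E\,z1_{\mathcal S}\lesssim q,\qquad\mathbb E\,z^21_{\mathcal S}\lesssim1/b. \tag{B2}$$

Choose that interval as $A_\ell$.

*Step 2: the tail of $Y$.* Let $(\lambda+\nu_a,a)$ be the eigenpairs of $H_{A'}$, where $A'=A\setminus\{0\}$ has $3\ell$ sites. Then

$$Y^2\le\sum_aW_{A'}(a)/\nu_a^2.$$

The levels with $|\nu_a|>(3\ell)^{-1/3}$ contribute $O(\ell^{2/3}\ln3\ell)=O(\ell)$. For the remaining levels, Eq. (8) gives

$$\mathbb E\sum_a\Big[\frac{W_{A'}(a)}{u^2\nu_a^2}\Big]\le3\ell\int d\nu\int_0^1dp\;T_{A'}\big(\sqrt{3\ell p}\;u|\nu|\big)\le\frac{4q\sqrt{3\ell}}u.$$

Thus $\mathbb P(Y>u\sqrt{|A|})\lesssim q/u$.

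*Step 3: the change inside the block.* Combine Step 2 with (B2). For every $u>0$,

$$\mathbb P\big(b^2Y\sqrt{W_A}>t\big)\lesssim b^2+q/u+b^3u^2/t^2.$$

For $t\le1$, the choice $u=(qt^2)^{1/3}/b$ bounds this by $O(b\,q^{2/3}t^{-2/3})$. Now use (15), then (16) with $X=G'V_{A'B}$, then (14) and Jensen's inequality:

$$\mathbb E[\|\zeta_A\|]\lesssim b+\mathbb E\big[\|G'V_{A'B}\|_2\|w\|\big]^{3/4}\lesssim b+\mathbb E\big[b^2Y\sqrt{W_A}\big]^{3/4}\lesssim b\,q^{2/3}. \tag{B3}$$

This bound does not depend on the surrounding set.

*Step 4: the new boundary weight.* Let $y\in\Lambda$ be at distance $d\ge10$ from $\mathbb Z\setminus\Lambda$. Cut out $A=y+A_\ell$ with $\ell=\lfloor d/10\rfloor$. If $\|\zeta_A\|\le1/2$, then $\|\varphi+\zeta\|\ge1/2$. With $D_\Lambda$ the weight matrix of $\Lambda$, we obtain

$$\sqrt{W_\Lambda(\hat\psi_y)}\le\sqrt{2/d}+2\|D_\Lambda^{1/2}\zeta_B\|.$$

We have $\|D_\Lambda^{1/2}\|_2\lesssim b^{-1/2}$, and $\mathbb E\|w\|1_{\mathcal S}\lesssim bq/\sqrt d$ by (14) and (B2). Equations (15), (16) and (B3) give

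$$\mathbb P\Big(\sqrt{W_\Lambda(\hat\psi_y)}>\sqrt{2/d}+u\Big)\lesssim\frac{b^{1/2}q}{u\sqrt d}+b\,q^{2/3}. \tag{B4}$$

*Step 5: closing the induction.* Since $W_\Lambda\le1$, only $t\le\sqrt n$ matters. At most $O(n/t^2)$ sites have $d<10n/t^2$. For the other sites use (B4) with $u=t/(2\sqrt n)$. Since $\sum_yd^{-1/2}\lesssim\sqrt n$,

$$T_\Lambda(t)\lesssim\min\Big(1,\ \frac1{bt^2},\ \frac1{t^2}+\frac{b^{1/2}q}t+b\,q^{2/3}\Big).$$

Integration yields

$$q(\Lambda)\le C\big(1+q^{1/3}+q\,b^{1/2}\ln(1/b)\big),$$

with $C$ independent of $q$ and $n$. The right-hand side is at most $q$ if $q$ is a large constant and $b$ is small. Sets with fewer than ten sites satisfy the bound trivially.

Thus $q(\Lambda)\lesssim1$ for all admissible sets. The first bound in (17) is now (B3). The second is (B4) with $\Lambda=A_\ell$ and $y=0$.

## Appendix C: Uniqueness for the kinetic equation

Let $\eta<1$. The law of $\alpha=\arg\xi_\kappa$, weighted by $|\xi_\kappa|$, has density

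$$p_\kappa(\alpha)=\frac{1-\kappa^2}{4\sqrt\pi\,(1-\kappa\cos2\alpha)^{3/2}}.$$

It is Lipschitz in $\kappa\in[0,\eta]$.

For small $h$ define a map $\mathsf T_h$ on probability measures as follows. Draw $r,r'$ independently from $\mu$. Replace $r$ by $r_\theta$ with probability density

$$4h\,p_{\eta rr'}(\alpha)\,\frac{d\alpha\,d\theta}{\sin^2\theta},\qquad\theta\ge\sqrt h,$$

and otherwise keep $r$. The total jump probability is $O(\sqrt h)$.

To compare two measures, take $(r,\tilde r)$ and $(r',\tilde r')$ from independent optimal couplings, and match the jumps as far as possible. A matched jump increases $|r-\tilde r|$ by at most $|r'-\tilde r'|\sin^2\theta$. An unmatched jump increases it by at most $2\sin^2\theta$. The densities $p$ differ by $O(|r-\tilde r|+|r'-\tilde r'|)$. Therefore

$$\mathsf W_1(\mathsf T_h\mu,\mathsf T_h\tilde\mu)\le(1+Ch)\,\mathsf W_1(\mu,\tilde\mu).$$

Every solution of (4) is Lipschitz in $s$. The angular cutoff changes $Q$ by $O(\sqrt h)$, and the truncated $Q$ is Lipschitz in $\mu$ with constant $O(h^{-1/2})$. Hence

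$$\mathsf W_1(\mu_{s+h},\mathsf T_h\mu_s)=O(h^{3/2}).$$

On a bounded interval of $s$, every solution thus lies within $O(\sqrt h)$ of the same iterates $\mathsf T_h^k\delta_1$. Letting $h\to0$ proves uniqueness.
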